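\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{corollary}[lem]{Corollary}
\newtheorem{definition}[lem]{Definition}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\setC}{\mathbb{C}}
\newcommand{\setN}{\mathbb{N}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mob}{\mathcal{M}}
\newcommand{\Tan}{\mathsf{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}

\title{\sc Strange attractors for the Landau-Lifshitz-Gilbert equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Periodically driven ferromagnets are observed to behave chaotically. We prove that the three-dimensional Landau-Lifshitz-Gilbert equation with full stray field has uniformly hyperbolic strange attractors for suitable applied fields which are periodic in time and constant in space. The size of the body and the positive damping are arbitrary, and for soft materials the only excluded shape is the ball. If the body is not an ellipsoid, much more is true: up to an arbitrarily small error, every diffeomorphism of every closed manifold occurs as the period map on an attracting invariant manifold. The proof combines an averaging argument, the spectral analysis of a linear problem built from the demagnetizing tensor, and a perturbation argument for the period map.
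\end{abstract}

\section{Introduction}
A ferromagnet in an oscillating magnetic field need not oscillate in step with it. Above a threshold amplitude spin waves become unstable (Suhl \cite{Suhl}), and experiments on garnet samples show period doubling and chaotic signals (Gibson and Jeffries \cite{GJ}; see also the book \cite{Wigen}).

In micromagnetism, the state of a body $\Omega\subset\setR^3$ is a magnetization $m:\Omega\to S^2$. Throughout, $\Omega$ is bounded and connected, with $C^\infty$ boundary. We take the exchange length as the unit of length and make no assumption on the size of $\Omega$. The energy is
\begin{align*}
 E(m)=\int_\Omega\abs{\nabla m}^2\,dx+\int_\Omega\varphi(m)\,dx+\int_{\setR^3}\abs{H[m]}^2\,dx-2\int_\Omega h\cdot m\,dx\,.
\end{align*}
Here $\varphi\in C^\infty(S^2)$ is the crystalline anisotropy, which vanishes for soft materials, $H[m]=-\nabla\Delta^{-1}\Div(\chi_\Omega m)$ is the stray field, and $h$ is the applied field. The magnetization evolves by the Landau-Lifshitz-Gilbert equation (LLG)
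\begin{align}
\label{eq:LLG}
 m_t=\alpha\,m\times H_{\rm eff}-m\times(m\times H_{\rm eff}),\qquad
 H_{\rm eff}=\Delta m-\tfrac12\nabla\varphi(m)+H[m]+h\,,
\end{align}
with $\partial m/\partial\nu=0$ on $\partial\Omega$. The ratio $\alpha\in\setR$ of precession to damping is arbitrary. For a static field the energy decreases, and this rules out nontrivial recurrence. We let $h=h(t)$ be periodic in time and, as in a resonance experiment, independent of $x$. Our question is the following:
\begin{center}
\itshape Can such a field produce a strange attractor for LLG, and how complicated can the motion be?
\end{center}

Rigorous results on periodic driving mostly concern periodic responses. Huber \cite{Huber} constructed them for small soft particles with one longest axis, and Capella, Linse, Melcher, Morales, and Plaza \cite{CLMMP} treat oscillating N\'eel walls in a thin-film model. Alouges and Beauchard \cite{AB} use uniform fields to switch small ellipsoids. In an ellipsoid the uniform magnetizations solve an ordinary differential equation, to which Melnikov's method applies for small damping (see the book by Bertotti, Mayergoyz, and Serpico \cite{BMS}). Lan and Li \cite{LanLi} study chaos in a one-dimensional model through numerics and Melnikov predictions. We know of no proof that \eqref{eq:LLG} has a strange attractor, and of no proof of positive entropy for any body other than an ellipsoid.

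For other equations more is known. Arbitrary finite-dimensional dynamics has been realized in scalar parabolic equations \cite{DP,PR}, in a model of convection \cite{Vakulenko}, and in the Euler equations on manifolds of high dimension \cite{TdL}. Horseshoes for the Navier-Stokes equations were found very recently \cite{NS}. These constructions choose spatially dependent data or the geometry. In our problem the body and the material are given, and only three functions of time are free.

We show that this freedom suffices. If $\Omega$ is not an ellipsoid, then for every $n$ and every smooth map $G:\setR^n\to\setR^n$ there is a field whose period map is as close as we like to a copy of $G$, in the $C^r$-norm on a ball of the infinite-dimensional phase space. For ellipsoids with nontrivial total anisotropy, the same holds for all orientation-preserving diffeomorphisms of the plane. In particular, every soft body other than a ball has hyperbolic strange attractors (see Section \ref{sec:main}). The fields are strong and specially shaped. We give no bound on their amplitude or period, and we do not treat monochromatic fields.

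We follow the scheme of \cite{Huber}. There one passes to the period map and works in a regime where exchange dominates. The linearization then splits into a strongly damped part and a finite-dimensional part governed by the demagnetizing tensor, and a perturbation argument concludes. In \cite{Huber} this regime comes from the smallness of the particle, and the finite-dimensional part is a plane. Here the applied field creates the regime, by averaging out the stray field. The spatial variation of the demagnetizing tensor is then used to give the finite-dimensional part any dimension we wish.

Several other ideas are borrowed. Averaging out dipolar forces by fast rotations is a classical technique in magnetic resonance \cite{HW}. The complex form of the damping appears in \cite{LN}. Enlarging a set of controls by fast limits and brackets is the method of geometric control theory (see \cite{AS} for its use in fluid dynamics). Producing a large kernel from separated potential wells is an idea used in \cite{PR}.

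In Section \ref{sec:frame} we rewrite LLG in a frame that moves with the field, and in Section \ref{sec:limits} we collect some limits of period maps. The spectral analysis in Sections \ref{sec:first} and \ref{sec:second} shows that these limits include all linear maps on spaces of arbitrarily large dimension. Section \ref{sec:nonlinear} adds the nonlinear maps, and Section \ref{sec:main} contains the main result.

\section{Demagnetizing tensor and LLG in a moving frame}
\label{sec:frame}
\paragraph{The pointwise demagnetizing tensor.}
In $\Omega$ we have $H[u]_a=-\sum_b\mathcal N_{ab}u_b$, where $\mathcal N_{ab}v=\partial_a\partial_b\Delta^{-1}(\chi_\Omega v)$. These operators are bounded on $L^3(\Omega)$, and $\sum_a\mathcal N_{aa}=I$. The matrix
\begin{align*}
 N(x)=\big((\mathcal N_{ab}1)(x)\big)_{a,b}
\end{align*}
is symmetric and has trace one. It is harmonic in $\Omega$ and smooth up to the boundary, and its mean is the demagnetizing tensor of \cite{Huber}. By a classical theorem of potential theory, the Newtonian potential of $\Omega$ is quadratic in $\Omega$ if and only if $\Omega$ is an ellipsoid \cite{Dive,DF,FS}. Thus \emph{$N$ is constant exactly for ellipsoids}, and this is the only way in which the shape enters.

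\paragraph{The moving frame.}
We use the stereographic chart
\begin{align*}
 \Phi(z)=(1+\abs z^2)^{-1}\big(2\operatorname{Re}z,\,2\operatorname{Im}z,\,1-\abs z^2\big),\qquad z\in\setC\,,
\end{align*}
in which $m\times\cdot$ becomes multiplication by $i$. We set $c=1+i\alpha$. Let $\Mob$ be the group of M\"obius transformations of $S^2$. The applied field contributes to \eqref{eq:LLG} the vector field $c\operatorname{grad}(h\cdot m)$ on $S^2$, which is holomorphic. Its flow is therefore a path $g(t)\in\Mob$ with $g(0)=\id$. By a \emph{control} we mean a pair of $T>0$ and $h\in C_c^\infty((0,T),\setR^3)$, and we extend $h$ periodically.

\begin{lem}
\label{lem:moebius}
Every element of $\Mob$ equals $g(T)$ for some control, and $T>0$ can be prescribed.
\end{lem}
\begin{proof}
Let $\mathfrak p$ be the space of gradients of linear functions on $S^2$. Then $i\mathfrak p$ consists of the infinitesimal rotations, the Lie algebra of $\Mob$ is $\mathfrak p\oplus i\mathfrak p$, and $[\mathfrak p,\mathfrak p]=i\mathfrak p$. Hence $[c\mathfrak p,c\mathfrak p]=ic^2\mathfrak p$. Since $\operatorname{Re}c\neq0$, the numbers $c$ and $ic^2$ are linearly independent over $\setR$, so $c\mathfrak p$ generates the Lie algebra. As $\Mob$ is connected, each of its elements is a finite product of flows of fields in $c\mathfrak p$. We reparametrize these flows smoothly in time.
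\end{proof}

For $g\in\Mob$ let $\Phi_g=g\circ\Phi$, and let $\lambda_g\abs{dz}^2$ be the pullback of the round metric under $\Phi_g$. The tension field of $m=\Phi_g(z)$ is
\begin{align*}
 \Delta m+\abs{\nabla m}^2m=d\Phi_g\big(\Delta z+(\partial_z\log\lambda_g)(z)\,\nabla z\cdot\nabla z\big),
\end{align*}
where the dot product is complex bilinear. Thus the substitution $m=\Phi_{g(t)}(z)$ removes $h$ and turns LLG into the semilinear problem
\begin{align}
\label{eq:frame}
 z_t=c\Delta z+F_{g(t)}(z),\qquad \partial z/\partial\nu=0\,.
\end{align}
Here, with $m=\Phi_g(z)$ and $\top$ denoting the part tangent to $S^2$ at $m$,
\begin{align*}
 F_g(z)=c\,(\partial_z\log\lambda_g)(z)\,\nabla z\cdot\nabla z+c\,\big(d\Phi_g(z)\big)^{-1}\big(H[m]-\tfrac12\nabla\varphi(m)\big)^\top .
\end{align*}

\paragraph{Solutions and the period map.}
Our phase space is the Banach algebra $X=W^{1,6}(\Omega,\setC)\subset C(\overline\Omega,\setC)$. Smoothness of maps always refers to the real structure, and $\Delta$ carries Neumann boundary conditions. The semigroup $e^{tc\Delta}$ is analytic and strongly continuous on $X$ and on $L^p$, $1<p<\infty$. It satisfies
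\begin{align}
\label{eq:smoothing}
 \norm{e^{tc\Delta}}_{L^3\to W^{1+\gamma,6}}\le Ct^{-3/4-\gamma/2},\qquad 0<t\le1,\quad \gamma\in\{0,\tfrac1{12}\}\,.
\end{align}
The map $(g,z)\mapsto F_g(z)\in L^3$ is smooth. All its derivatives are bounded when $z$ is bounded in $X$ and $g$ stays in a compact set. By the theory of semilinear parabolic equations \cite[Chapter 3]{Henry}, problem \eqref{eq:frame} has unique local solutions in $X$. They are strong for $t>0$ and depend smoothly on the data.

We only meet solutions of LLG for which each $m(t)$ omits a point of $S^2$. Locally in time they solve \eqref{eq:frame} in some frame, so they are unique. The \emph{period map} of a control is
\begin{align*}
 P(z)=\Phi^{-1}(m(T)),\qquad\text{where } m(0)=\Phi(z)\,.
\end{align*}
It is smooth on the open set of those $z\in X$ for which such a solution exists up to time $T$ and $m(T)$ omits the pole of the chart. Concatenation of controls corresponds to composition of period maps.

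\section{Limits of period maps}
\label{sec:limits}
For a smooth map $\Psi$ let $\Tan\Psi(z,v)=(\Psi(z),D\Psi(z)v)$, and let $\Tan^r$ be the $r$-th iterate of this operation. We write $\Psi_\ell\to\Psi$ if, for every $r$, the maps $\Tan^r\Psi_\ell$ are eventually defined on each compact subset of the domain of $\Tan^r\Psi$ and converge there uniformly to $\Tan^r\Psi$.

\begin{definition}
A smooth map $\Psi$ from an open subset of $X$ to $X$ is \emph{attainable} if, for every $r\in\setN$, every $\varepsilon>0$, and every compact subset $K$ of the domain of $\Tan^r\Psi$, some period map $P$ satisfies $\norm{\Tan^rP-\Tan^r\Psi}<\varepsilon$ on $K$.
\end{definition}

Limits of attainable maps are attainable, and so are compositions $\Psi\circ\Psi'$. Indeed, $\Tan^r(\Psi\circ\Psi')=\Tan^r\Psi\circ\Tan^r\Psi'$. We first choose $P$ close to $\Psi$ on the compact set $\Tan^r\Psi'(K)$. Since $\Tan^rP$ is continuous near this set, it then suffices to choose $P'$ close enough to $\Psi'$ on $K$.

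If $\Psi$ is the solution map of $z_t=c\Delta z+F(t,z)$, then $\Tan^r\Psi$ is the solution map of a system of the same form, with nonlinearity $\Tan^rF$. For this reason we write out the convergence proofs below only for $r=0$. They apply verbatim to these systems.

\begin{lem}
\label{lem:averaging}
The following maps are attainable on their domains:
\begin{itemize}
\item[(i)] $z\mapsto g\circ z$, for every $g\in\Mob$, written in the chart $\Phi$;
\item[(ii)] the solution maps of $z_t=c\Delta z+F_\mu(z)$, where $F_\mu=\int F_g\,d\mu(g)$ and $\mu$ is a compactly supported probability measure on $\Mob$.
\end{itemize}
\end{lem}
\begin{proof}
For (i) we take a control with $g(T)=g$ and replace $h(t)$ by $\ell h(\ell t)$. The frame runs through the same compact set in time $T/\ell$. By \eqref{eq:smoothing}, the solution of \eqref{eq:frame} satisfies $z(T/\ell)=e^{Tc\Delta/\ell}z(0)+O(\ell^{-1/4})$. This tends to $z(0)$, uniformly on compact sets.

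For (ii) let first $\mu=\sum_k\theta_k\delta_{g_k}$ be a finite sum, and fix a time $T$. We cut $[0,T]$ into $\ell$ equal pieces and each piece into parts proportional to the $\theta_k$. By Lemma \ref{lem:moebius} there is a control with $g(T)=\id$ such that $g(t)=g_k$ on the $k$-th parts, outside a set of measure $1/\ell$ reserved for transitions. Up to speed, finitely many transition paths suffice, so $g(t)$ stays in a compact set independent of $\ell$. The nonlinearities $F^\ell(t,z)=F_{g(t)}(z)$ are thus uniformly bounded and Lipschitz on bounded sets. Moreover,
\begin{align*}
 \int_a^bF^\ell(t,z)\,dt\to(b-a)F_\mu(z)\quad\text{in }L^3
\end{align*}
for all $z\in X$ and $0\le a<b\le T$. Let $z\in C([0,T],X)$ solve the averaged equation. Then
\begin{align*}
 \int_0^te^{(t-s)c\Delta}\big(F^\ell(s,z(s))-F_\mu(z(s))\big)\,ds\to0\quad\text{in }X,\text{ uniformly in }t\in[0,T]\,.
\end{align*}
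In fact, the region $t-s<\delta$ contributes $O(\delta^{1/4})$. On the remaining region we approximate $z(s)$ and the norm-continuous operator $e^{(t-s)c\Delta}$ by step functions. Now let $z_\ell$ solve \eqref{eq:frame} with $z_\ell(0)\to z(0)$. The singular Gronwall inequality \cite[Lemma 7.1.1]{Henry} shows that $z_\ell$ exists on $[0,T]$ for large $\ell$ and converges to $z$. This gives uniform convergence on compact sets of initial values.

A general $\mu$ is a weak limit of finite sums with supports in a fixed compact set, and the same argument applies to this limit.
\end{proof}

Next we remove the stray field and the anisotropy.

\begin{lem}
\label{lem:decoupling}
The solution maps $\Psi^0_t$ of
\begin{align}
\label{eq:decoupled}
 z_t=c\Delta z-\frac{2c\,\bar z}{1+\abs z^2}\,\nabla z\cdot\nabla z
\end{align}
are attainable, and so are the linear maps $e^{tc\Delta}$, $t>0$.
\end{lem}
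\begin{proof}
Let $\mu$ be the Haar measure of $SO(3)\subset\Mob$. For a rotation $O$ the factor $\lambda_O=4(1+\abs z^2)^{-2}$ does not depend on $O$. With $m=\Phi(z)$, the second term of $F_O(z)$ equals
\begin{align*}
 c\,\big(d\Phi(z)\big)^{-1}\big(O^TH[Om]-\tfrac12\nabla(\varphi\circ O)(m)\big)^\top .
\end{align*}
The average of $\varphi\circ O$ is constant. The average of $O^TSO$ is $\frac13(\operatorname{tr}S)I$ for every matrix $S$, so the average of $O^TH[Om]$ is $-\frac13\sum_a\mathcal N_{aa}m=-\frac13m$. This vector has no tangential part. Hence the averaged equation is \eqref{eq:decoupled}.

The map $z\mapsto\delta^{-1}\Psi_t^0(\delta z)$ is attainable by Lemma \ref{lem:averaging}(i). It is the solution map of an equation whose nonlinearity is $O(\delta^2)$, so it tends to $e^{tc\Delta}$ as $\delta\to0$.
\end{proof}

From now until Lemma \ref{lem:allmaps} we assume that $\Omega$ is \emph{not an ellipsoid}. We fix a nonconstant entry of $N$, subtract its maximum, and call the result $\rho$. Then $\rho$ is real, harmonic, and smooth on $\overline\Omega$. By the strong maximum principle, $\rho<0$ in $\Omega$, while $\max_{\overline\Omega}\rho=0$. The next lemma shows that a uniform field can act non-uniformly by way of the stray field.

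\begin{lem}
\label{lem:pulses}
For every complex polynomial $p$, the maps $z\mapsto z+p(\rho)$ and $z\mapsto e^{p(\rho)}z$ are attainable.
\end{lem}
\begin{proof}
Let $O\in SO(3)$, and let $\Psi_t$ be the solution map for $\mu=\delta_O$. The vector $b_O=F_O(0)$ is
\begin{align*}
 b_O(x)=-\tfrac c2\,(Oe_1+iOe_2)\cdot N(x)\,Oe_3+\text{const}\,,
\end{align*}
so it belongs to $X$. The function $w(s)=\delta^{-1}\Psi_{\delta s}(\delta w_0)$ solves $w_s=\delta c\Delta w+F_O(\delta w)$. On bounded sets we have $F_O(\delta w)=b_O+O(\delta)$ in $L^3$, with all derivatives. By \eqref{eq:smoothing},
\begin{align*}
 w(1)=e^{\delta c\Delta}w_0+\int_0^1e^{s\delta c\Delta}b_O\,ds+O(\delta^{1/4})\to w_0+b_O\qquad(\delta\to0)\,.
\end{align*}
So the translation by $b_O$ is attainable. Conjugating with $z\mapsto\lambda z$ and composing, we obtain the translations by all complex linear combinations of the $b_O$ and the constants. The symmetric parts of the matrices $(Oe_1+iOe_2)\otimes Oe_3$ span a nonzero $SO(3)$-invariant space of traceless complex symmetric matrices. By irreducibility they span all such matrices. Since $\operatorname{tr}N=1$, the translations by $\lambda\rho$, $\lambda\in\setC$, are attainable.

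Let $\mathfrak a$ be the set of vector fields $(f_0+f_1z+f_2z^2)\partial_z$ on $X$, with $f_j\in X$, whose local flow is attainable in both time directions. The product formulas for the flows of sums and commutators converge with all derivatives on compact subsets of the domain of the limit flow. Hence $\mathfrak a$ is a real Lie algebra. It contains $\lambda\rho\,\partial_z$, and by Lemma \ref{lem:averaging}(i) all fields with constant coefficients. The identities
\begin{align*}
 [f\partial_z,z^2\partial_z]=2fz\partial_z,\quad
 [fz\partial_z,z^2\partial_z]=fz^2\partial_z,\quad
 [f\partial_z,\tilde fz^2\partial_z]=2f\tilde fz\partial_z,\quad
 [\partial_z,fz\partial_z]=f\partial_z
\end{align*}
show by induction that $\mathfrak a$ contains $\lambda\rho^kz^j\partial_z$ for all $\lambda\in\setC$, $k\ge0$, and $j=0,1,2$. The lemma follows.
\end{proof}

\section{Spectral analysis - First step}
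\label{sec:first}
Consider the semigroup of operators on $L^2(\Omega,\setC)$ generated by $e^{tc\Delta}$, $t>0$, and by the multiplications with $e^{p(\rho)}$. Let $\cS$ be its closure in the bounded operators, for the topology of uniform convergence on compact sets. Multiplication is separately continuous in this topology, so $\cS$ is a semigroup. It contains the limits of its strongly convergent sequences.

\begin{lem}
\label{lem:S}
For $A\in\cS$ and $s>0$, the map $e^{sc\Delta}Ae^{sc\Delta}$ is attainable. For every complex step function $f$ and every $t>0$, the operators $f(\rho)$ and $e^{tc(\Delta+f(\rho))}$ belong to $\cS$.
\end{lem}
\begin{proof}
The first claim holds for finite products of generators by Lemmas \ref{lem:decoupling} and \ref{lem:pulses}. It passes to the closure, since $e^{sc\Delta}$ is bounded from $X$ to $L^2$ and from $L^2$ to $X$.

A smooth curve in $\setC$ can be moved off the origin by an arbitrarily small shift. Hence every continuous complex function on an interval is a uniform limit of functions $e^p$. A step function is a bounded pointwise limit of continuous functions, so $f(\rho)\in\cS$. The Trotter product formula gives the last claim.
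\end{proof}

We now construct potentials for which the top of the spectrum is highly degenerate. It will be important that one of the wells has a simple ground state, although the level sets of $\rho$ need not be connected.

\begin{lem}
\label{lem:wells}
Let $J\in\setN$. There are disjoint intervals $I_0,\dots,I_J$ and finite-dimensional spaces $E_0,\dots,E_J\subset H^1(\Omega,\setC)$ with the following properties:
\begin{itemize}
\item[(i)] the functions in $E_j$ vanish outside $Z_j=\rho^{-1}(I_j)$;
\item[(ii)] each $E_j$ contains a function $\phi_j\ge0$ with $\norm{\phi_j}_{L^2}=1$, and $E_0=\setC\phi_0$;
\item[(iii)] the orthogonal projection $\Pi$ onto $\mathcal E=E_0\oplus\dots\oplus E_J$ belongs to $\cS$.
\end{itemize}
\end{lem}
\begin{proof}
For small $\varepsilon>0$ let $Y^\varepsilon$ be the space of $u\in H^1$ that vanish almost everywhere on $\{\rho\ge-\varepsilon\}$. These spaces increase as $\varepsilon\downarrow0$. Let $Y$ be the closure of their union in $H^1$. It contains $C_c^\infty(\Omega)$, because $\rho<0$ in $\Omega$, and with a real function $u$ it contains $u^+$ and $u^-$.

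If $u$ is a real ground state of the form $\int\abs{\nabla u}^2$ on $Y$, then $u^\pm$ are ground states or zero. They solve the eigenvalue equation in the connected set $\Omega$, so each is strictly positive or zero. Thus every real ground state has a strict sign, and the lowest eigenvalue on $Y$ is simple. By the min-max principle, the first two eigenvalues on $Y^\varepsilon$ converge to those on $Y$. We fix $\varepsilon<-\min\rho$ so small that the lowest eigenvalue on $Y^\varepsilon$ is simple.

Let $I_0=(-\infty,-\varepsilon)$, and choose open intervals $I_1,\dots,I_J$ with disjoint closures contained in $(-\varepsilon,0)$. Each $Z_j$ contains a nonempty open subset of $\Omega$. Let $Y_j$ be the space of $u\in H^1$ that vanish almost everywhere outside $Z_j$, so that $Y_0=Y^\varepsilon$. The Dirichlet form on $Y_j$ has discrete spectrum. Let $\kappa_j$ be its lowest eigenvalue and $E_j$ the eigenspace. The modulus of a ground state is a ground state, so (i) and (ii) hold.

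Let $Z_*$ be the complement of $\bigcup_jZ_j$, and consider the self-adjoint operators
\begin{align*}
 L_\Lambda=\Delta+\sum_j\kappa_j\chi_{Z_j}-\Lambda\chi_{Z_*}\,.
\end{align*}
By Lemma \ref{lem:S} we have $e^{tcL_\Lambda}\in\cS$. As $\Lambda\to\infty$, the forms of $-L_\Lambda$ increase to the closed form $\int\abs{\nabla u}^2-\sum_j\kappa_j\int_{Z_j}\abs u^2$ on $\{u\in H^1:u=0\text{ on }Z_*\}$. Smooth cut-off functions of $\rho$ show that this domain is $Y_0\oplus\dots\oplus Y_J$. The limit form is therefore nonnegative, and its kernel is $\mathcal E$. Let $-L_\infty$ be its operator. We use the monotone convergence theorem for forms whose limit need not be densely defined \cite{Simon}. Since $\operatorname{Re}c>0$, it shows that $e^{tcL_\Lambda}$ converges strongly to $e^{tcL_\infty}$, extended by zero to the orthogonal complement of the form domain. As $t\to\infty$, the latter operator converges to $\Pi$.
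\end{proof}

\section{Spectral analysis - Second step}
\label{sec:second}
We keep the notation of Lemma \ref{lem:wells} and let $\Pi_j$ be the orthogonal projection of $\mathcal E$ onto $E_j$. For $\operatorname{Re}\tau>0$ we define $M(\tau)=\Pi e^{\tau\Delta}|_{\mathcal E}$. The set
\begin{align*}
 \cS_{\mathcal E}=\{B\in\End(\mathcal E):B\Pi\in\cS\}
\end{align*}
is a closed semigroup. It contains $M(tc)$ for $t>0$, and by Lemma \ref{lem:S} all operators $\sum_jd_j\Pi_j$ with $d_j\in\setC$.

Let $\hat{\mathcal E}$ be the smallest subspace of $\mathcal E$ which contains $\phi_0$ and is invariant under all $\Pi_j$ and all $M(\tau)$. By analyticity, a subspace is invariant under all $M(\tau)$ as soon as this is true for $\tau$ on a segment. For real $\tau$ the operators $M(\tau)$ are self-adjoint, so the orthogonal complement of an invariant subspace is invariant as well. The Neumann heat kernel is strictly positive. Hence $(e^{\Delta}\phi_0,\phi_j)_{L^2}>0$ and $\Pi_jM(1)\phi_0\ne0$, which shows that
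\begin{align}
\label{eq:dimension}
 \hat{\mathcal E}\cap E_j\neq\{0\}\quad\text{for all }j,\qquad \dim\hat{\mathcal E}\ge J+1\,.
\end{align}
We write $\hat\Pi$ for the orthogonal projection of $L^2$ onto $\hat{\mathcal E}$.

\begin{lem}
\label{lem:linear}
For every $B\in\End(\hat{\mathcal E})$, the operator $B\hat\Pi$ belongs to $\cS$.
\end{lem}
\begin{proof}
Choose $t_0>0$ such that $M(tc)$ is invertible for $0<t<t_0$. By a \emph{word} we mean a finite product of such operators $M(tc)$ and of operators $\sum_jd_j\Pi_j$ with all $d_j\ne0$. Words are invertible, belong to $\cS_{\mathcal E}$, and preserve $\hat{\mathcal E}$ and its orthogonal complement. We define
\begin{align*}
 \mathfrak s=\operatorname{span}_{\setC}\{W\Pi_0W^{-1}:W\text{ is a word}\}\,.
\end{align*}
The elements of $\mathfrak s$ map into $\hat{\mathcal E}$ and vanish on its complement, so we regard $\mathfrak s$ as a subspace of $\End(\hat{\mathcal E})$. We claim that $\mathfrak s=\End(\hat{\mathcal E})$.

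For every word we have $W\mathfrak sW^{-1}\subset\mathfrak s$, and equality holds by dimension. We apply this to the words $D_\lambda=I+(\lambda-1)\Pi_0$, $\lambda\neq0$. Comparing powers of $\lambda$, we see that with $A$ the space $\mathfrak s$ contains $(I-\Pi_0)A\Pi_0$ and $\Pi_0A(I-\Pi_0)$. Thus $[\Pi_0,\mathfrak s]\subset\mathfrak s$, and conjugating with words we find that $\mathfrak s$ is a Lie algebra. Since $\Pi_0$ has rank one, the two blocks of $A=W\Pi_0W^{-1}$ are
\begin{align*}
 (W^{-1}\phi_0,\phi_0)_{L^2}\,(I-\Pi_0)W\Pi_0\qquad\text{and}\qquad(W\phi_0,\phi_0)_{L^2}\,\Pi_0W^{-1}(I-\Pi_0)\,.
\end{align*}
Words with a fixed pattern of factors depend real-analytically on the parameters $t$ and $d_j$, which range over a connected set. The two scalar factors tend to $1$ as all $t\to0$ and all $d_j\to1$, so they are nonzero for a dense set of parameters. By continuity, $(I-\Pi_0)W\Pi_0$ and $\Pi_0W^{-1}(I-\Pi_0)$ belong to $\mathfrak s$ for every word $W$.

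The span of the vectors $W\phi_0$ is invariant under all words, so it equals $\hat{\mathcal E}$. The common kernel in $\hat{\mathcal E}$ of the operators $\Pi_0W^{-1}$ is invariant under the inverses of words, hence under words, and it is orthogonal to $\phi_0$. Its orthogonal complement in $\hat{\mathcal E}$ is invariant and contains $\phi_0$, so this kernel is zero. Consequently, $\mathfrak s$ contains all operators on $\hat{\mathcal E}$ which are off-diagonal with respect to $\Pi_0$. Their commutators, together with $\Pi_0$, span the diagonal ones. This proves the claim.

Let $k=\dim\End(\hat{\mathcal E})$. For each word $U$, the operators $UW\Pi_0(UW)^{-1}$ span $U\mathfrak sU^{-1}=\mathfrak s$. We can therefore choose words $W_1,\dots,W_k$ one after the other such that, with $U_i=W_1\cdots W_i$, the operators $A_i=U_i\Pi_0U_i^{-1}$ form a basis of $\End(\hat{\mathcal E})$. For all $\lambda_1,\dots,\lambda_k\in\setC$ we have
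\begin{align*}
 \cS_{\mathcal E}\ni W_1D_{\lambda_1}\cdots W_kD_{\lambda_k}=\big(I+(\lambda_1-1)A_1\big)\cdots\big(I+(\lambda_k-1)A_k\big)\,U_k\,.
\end{align*}
The product in front of $U_k$ is the identity on the complement of $\hat{\mathcal E}$. On $\hat{\mathcal E}$ it is a polynomial map $\setC^k\to\End(\hat{\mathcal E})$ whose differential at $(1,\dots,1)$ is invertible. Such a map has dense image. Hence $(B'\oplus I)U_k\in\cS_{\mathcal E}$ for every $B'\in\End(\hat{\mathcal E})$. We take $B'=\delta^{-1}B\,U_k^{-1}|_{\hat{\mathcal E}}$, multiply by the scalar $\delta$, and let $\delta\to0$. This gives $B\oplus0\in\cS_{\mathcal E}$.
\end{proof}

\section{Nonlinear maps}
\label{sec:nonlinear}
We transfer the last result to a space of smooth functions. Let $\omega=-2c\abs{\nabla\rho}^2(1+\rho^2)^{-2}$.

\begin{lem}
\label{lem:V}
For every $J\ge1$ there are a complex subspace $V\subset X$ of finite dimension at least $J+1$, consisting of smooth functions with Neumann boundary conditions, and a bounded complex-linear projection $R:L^2\to V$ such that:
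\begin{itemize}
\item[(i)] $BR$ is attainable for every complex-linear map $B:V\to V$;
\item[(ii)] $R1\ne0$;
\item[(iii)] $v$ and $R(v^2)$ are linearly independent for some $v\in V$;
\item[(iv)] the antilinear map $v\mapsto R(\omega\bar v)$ on $V$ is not zero.
\end{itemize}
\end{lem}
\begin{proof}
For small $s>0$ we set
\begin{align*}
 V=e^{sc\Delta}\hat{\mathcal E},\qquad R=e^{sc\Delta}\big(\hat\Pi e^{2sc\Delta}|_{\hat{\mathcal E}}\big)^{-1}\hat\Pi e^{sc\Delta}\,.
\end{align*}
Then $R$ is a projection onto $V$, and (i) follows from Lemmas \ref{lem:S} and \ref{lem:linear}. As $s\to0$ we have $e^{sc\Delta}v\to v$ in $H^1\subset L^4$ for $v\in\hat{\mathcal E}$, and $R\to\hat\Pi$ in norm. It therefore suffices to check the open conditions (ii)--(iv) for $\hat{\mathcal E}$ and $\hat\Pi$.

We have $\int\phi_0>0$, and $\int\omega\phi_0^2\ne0$ because $\nabla\rho\neq0$ almost everywhere. This gives (ii) and (iv). For (iii) we use \eqref{eq:dimension} to choose $0\ne u\in\hat{\mathcal E}\cap E_1$. Since $\phi_0u=0$, the two functions $\phi_0\pm u$ have the same square. Its projection has the component $\int\phi_0^3>0$ along $\phi_0$. A nonzero vector cannot be a multiple of both $\phi_0+u$ and $\phi_0-u$.
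\end{proof}

We call a smooth map $G$ from an open subset of $V$ to $V$ \emph{realizable} if $G\circ R$ is attainable. Realizable maps are closed under composition and under $C^\infty_{\rm loc}$-limits. If $\Psi$ is attainable, then $R\circ\Psi|_V$ is realizable.

\begin{lem}
\label{lem:shears}
All complex affine maps of $V$ are realizable. In any complex linear coordinates $y$ on $V$, so are the two maps which replace $y_2$ by $y_2+y_1^2$ and by $y_2+\bar y_1$, respectively, and fix the other coordinates.
\end{lem}
\begin{proof}
Linear maps are realizable by Lemma \ref{lem:V}(i). So is $y\mapsto R(y+1)=y+R1$, and conjugation with linear maps gives all translations. For the same reason it suffices to obtain each of the two shears in one basis.

By Lemma \ref{lem:averaging}(i), the holomorphic map $G(y)=R\big(y/(1-y)\big)=y+R(y^2)+O(\abs y^3)$ is realizable near $0$. Using Lemma \ref{lem:V}(iii), we take a basis that starts with $v$ and $R(v^2)$, and we set $S_\delta=\diag(\delta,\delta^2,\delta^{3/2},\dots,\delta^{3/2})$. Then $G(S_\delta y)=S_\delta y+\delta^2y_1^2R(v^2)+O(\delta^{5/2})$. Hence $S_\delta^{-1}\circ G\circ S_\delta$ converges to the first shear as $\delta\to0$.

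For the second shear we linearize \eqref{eq:decoupled} at the initial value $\rho$. For small $t$ the maps
\begin{align*}
 y\mapsto\delta^{-1}\big(R\Psi_t^0(\rho+\delta y)-R\Psi^0_t(\rho)\big)
\end{align*}
are realizable by Lemmas \ref{lem:decoupling} and \ref{lem:pulses}. So is their limit $B_t=R\,D\Psi_t^0(\rho)|_V$. At $z=\rho$, the derivative of the nonlinearity in \eqref{eq:decoupled} is the sum of a complex-linear map and of $y\mapsto\omega\bar y$. The solution and its linearization are continuous in $X$ up to $t=0$. Duhamel's formula therefore gives
\begin{align*}
 B_t=I+tL+tA+o(t),\qquad Ay=R(\omega\bar y)\,,
\end{align*}
with a complex-linear map $L$. Thus $(I-tL)B_t=I+tA+o(t)$ is realizable.

There is a vector $v$ such that $v$ and $Av$ are linearly independent. Otherwise $Av=a(v)v$ for all $v\ne0$. For independent $v,w$, applying this to $v+\lambda w$ would give $\lambda\,a(v)=\bar\lambda\,a(w)$ for all $\lambda\ne0$. Hence $A=0$, contrary to Lemma \ref{lem:V}(iv). In a basis that starts with $v$ and $Av$, we conjugate $I+tA+o(t)$ with $\diag(1,t,t^{1/2},\dots,t^{1/2})$. The entry in position $(2,1)$ is multiplied by $t^{-1}$, and all other entries by at most $t^{-1/2}$. The limit as $t\to0$ is the second shear.
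\end{proof}

\begin{lem}
\label{lem:allmaps}
For every $n\in\setN$ there are bounded real-linear maps $\iota:\setR^n\to X$ and $\pi:L^2\to\setR^n$ with $\pi\iota=\id$ such that $\iota\circ G\circ\pi$ is attainable for every smooth $G:\setR^n\to\setR^n$.
\end{lem}
\begin{proof}
We take $J=2n+1$ and fix coordinates on $V$. Let $\iota$ be the inclusion of $\setR^n$ as the first $n$ coordinates, and let $\pi z$ consist of the real parts of the first $n$ coordinates of $Rz$. By approximation we may assume that $G$ is a polynomial.

By Lemma \ref{lem:shears} and polarization, we can add the product $y_by_d$ to $y_a$ whenever $a,b,d$ are distinct. We can also apply any complex affine map, and in particular set coordinates to zero. We regard $n$ coordinates as input, $n$ further ones as output, and two more as auxiliary. First we set all but the input coordinates to zero. Then we replace each input by its real part, using an auxiliary coordinate to hold its conjugate. Next we build the monomials of $G$ one factor at a time in the two auxiliary coordinates, and add each of them to the output with its coefficient. Finally we move the output to the first $n$ coordinates and set the others to zero. The composition of these steps with $R$ is $\iota\circ G\circ\pi$.
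\end{proof}

For an ellipsoid the function $\rho$ is not available. In that case we use the splitting of \cite{Huber} into the mean value and the remainder.

\begin{lem}
\label{lem:ellipsoid}
Let $\Omega$ be an ellipsoid, and suppose that $w(e)=\varphi(e)+e\cdot Ne$ is not the restriction of an affine function to $S^2$. Let $\iota:\setC\to X$ be the inclusion of the constants and $\pi$ the mean value. Then $\iota\circ G\circ\pi$ is attainable for every smooth orientation-preserving diffeomorphism $G$ of $\setC=\setR^2$.
\end{lem}
\begin{proof}
The projection $R=\iota\pi$ is the limit of $e^{tc\Delta}$ as $t\to\infty$, so it is attainable. We use the term realizable as before, now with $V=\setC$. Let $\mathfrak c$ be the set of smooth vector fields on $\setC$ whose forward local flow is realizable. By the product formulas, $\mathfrak c$ is a closed convex cone and $\mathfrak g=\mathfrak c\cap(-\mathfrak c)$ is a Lie algebra. By Lemma \ref{lem:averaging}(i), both are invariant under complex affine changes of variables, and $\mathfrak g$ contains the holomorphic polynomials of degree at most two.

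For $h=0$, constant magnetizations remain constant and follow the vector field $Y=-\frac c2\operatorname{grad}w$. Hence $Y\in\mathfrak c$. A gradient field on $S^2$ is holomorphic only if the function is affine, so $b=\partial_{\bar z}Y(z_0)\ne0$ at some point $z_0$. The fields
\begin{align*}
 \delta^{-1}\big(Y(z_0+\delta z)-Y(z_0)\big)-\partial_zY(z_0)\,z
\end{align*}
belong to $\mathfrak c$ and tend to $b\bar z$. Rotating, we obtain all complex multiples of $\bar z$. So $\mathfrak g$ contains all real linear fields and is invariant under $GL^+(2,\setR)$.

Write $z=x+iy$. We decompose the field $z^2$ under the action of the diagonal matrices and find that $y^2\partial_x$ and $x^2\partial_x+2xy\partial_y$ belong to $\mathfrak g$. By rotation $x^2\partial_y\in\mathfrak g$, and $[y\partial_x,x^2\partial_y]=2xy\partial_y-x^2\partial_x$. Hence $x^2\partial_x$ and, by rotation, $y^2\partial_y$ belong to $\mathfrak g$. The identities
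\begin{align*}
 [x^2\partial_x,x^k\partial_y]=kx^{k+1}\partial_y,\qquad[x^k\partial_y,y^2\partial_y]=2x^ky\partial_y
\end{align*}
show that $\mathfrak g$ contains $x^k\partial_y$, $x^ky\partial_y$, and their rotations, for all $k\ge0$. Powers of linear forms span all polynomials. Therefore the fields of the first kind span the divergence-free polynomial fields, and the fields of the second kind produce every polynomial divergence. Thus $\mathfrak g$ contains all polynomial fields, and by closedness all smooth ones. Finally, $G$ is isotopic to the identity. Discretizing the isotopy in time exhibits $G$ as a $C^\infty_{\rm loc}$-limit of compositions of flows.
\end{proof}

\section{Existence of strange attractors}
\label{sec:main}
We are ready for the main result. Recall that $z\in X$ represents the magnetization $\Phi(z)$.

\begin{theorem*}
Let $\Omega\subset\setR^3$ be a bounded connected domain with smooth boundary, let $\varphi\in C^\infty(S^2)$, and let $\alpha\in\setR$. Assume one of the following:
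\begin{itemize}
\item[(a)] $\Omega$ is not an ellipsoid, $n\in\setN$ is arbitrary, and $G:\setR^n\to\setR^n$ is any smooth map;
\item[(b)] $\Omega$ is an ellipsoid, $\varphi(e)+e\cdot Ne$ is not affine on $S^2$, $n=2$, and $G$ is any smooth orientation-preserving diffeomorphism of $\setR^2$.
\end{itemize}
There are bounded linear maps $\iota:\setR^n\to X$ and $\pi:X\to\setR^n$ with $\pi\iota=\id$, independent of $G$, for which the following holds. For every ball $\cB\subset X$, every $r\in\setN$, and every $\varepsilon>0$, there are $T>0$ and a smooth $T$-periodic field $h:\setR\to\setR^3$ such that the period map $P$ of LLG is defined on $\cB$ and
\begin{align*}
 \norm{P-\iota\circ G\circ\pi}_{C^r(\cB,X)}<\varepsilon\,.
\end{align*}
\end{theorem*}
\begin{proof}
By Lemma \ref{lem:allmaps} or Lemma \ref{lem:ellipsoid}, the map $\Psi=\iota\circ G\circ\pi$ is attainable, and $\pi$ is continuous on $L^2$. It remains to pass from compact sets to $\cB$.

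Let $P_\tau$ be the period map of the control $h=0$ with period $\tau$. For small $\tau$ it is defined on $\cB$. Duhamel's formula and $\norm{e^{\tau c\Delta}-I}_{X\to L^2}\to0$ show that $P_\tau\to\id$ in $C^r(\cB,L^2)$ as $\tau\to0$. We can therefore fix $\tau$ such that $\norm{\Psi\circ P_\tau-\Psi}_{C^r(\cB,X)}<\varepsilon/2$.

Let $\cB_1$ be the unit ball of $X$. By \eqref{eq:smoothing} with $\gamma=\frac1{12}$, the map $\Tan^rP_\tau$ sends $\cB\times\cB_1^{2^r-1}$ into a bounded subset of a product of spaces $W^{13/12,6}$. This set has compact closure $K$ in the corresponding product of spaces $X$. We choose a period map $P'$ such that $\Tan^rP'$ is sufficiently close to $\Tan^r\Psi$ on $K$. Then $\norm{P'\circ P_\tau-\Psi\circ P_\tau}_{C^r(\cB,X)}<\varepsilon/2$, and $P=P'\circ P_\tau$ is the required period map.
\end{proof}

By a \emph{hyperbolic strange attractor} we mean a compact, transitive, uniformly hyperbolic invariant set which attracts a neighborhood and is not a periodic orbit. Such a set has positive topological entropy.

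\begin{corollary}
\label{cor:attractors}
\begin{itemize}
\item[(i)] Suppose that $\Omega$ is not an ellipsoid. Let $f$ be a smooth diffeomorphism of a closed manifold $\Sigma$, and let $r\ge1$. There are a smooth periodic field $h(t)$, a $C^r$-embedding $\sigma:\Sigma\to X$, and a diffeomorphism $\tilde f$, as close to $f$ in $C^r$ as we like, such that $P\circ\sigma=\sigma\circ\tilde f$. The manifold $\sigma(\Sigma)$ attracts a neighborhood in $X$ exponentially.
\item[(ii)] In both cases of the theorem there is a smooth periodic field $h(t)$ whose period map has a hyperbolic strange attractor. For $\varphi=0$ this covers every $\Omega$ other than a ball.
\end{itemize}
\end{corollary}
\begin{proof}
For (i) we use the graph transform (compare \cite{HPS}). We embed $\Sigma$ in $\setR^n$, let $\varpi$ be a smooth retraction of a tubular neighborhood onto $\Sigma$, and choose $G$ equal to $f\circ\varpi$ near $\Sigma$. With $q=\varpi\circ\pi$ we have $\iota\circ G\circ\pi=\iota\circ f\circ q$ near $\iota(\Sigma)$. We apply the theorem with $r+1$ in place of $r$, on a ball whose interior contains $\iota(\Sigma)$. For $z,z'$ near $\iota(\Sigma)$ this gives
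\begin{align}
\label{eq:fibers}
 \norm{P(z)-P(z')}\le\varepsilon\norm{z-z'}\qquad\text{whenever }q(z)=q(z')\,.
\end{align}

Consider the maps $\sigma:\Sigma\to X$ with $q\circ\sigma=\id$ and $\norm{\sigma-\iota}_{C^{r+1}}\le\delta$, where $\delta$ is small and fixed. For such a map, $P\circ\sigma=\iota\circ f+O(\varepsilon)$ in $C^{r+1}$. Hence $f_\sigma=q\circ P\circ\sigma$ is a diffeomorphism close to $f$, and $\sigma'=P\circ\sigma\circ f_\sigma^{-1}$ satisfies $q\circ\sigma'=\id$ and $\norm{\sigma'-\iota}_{C^{r+1}}\le C\varepsilon\le\delta$. By \eqref{eq:fibers} and the uniform Lipschitz bound for $\sigma'\circ q$, the transformation $\sigma\mapsto\sigma'$ contracts the $C^0$-distance by a factor $C\varepsilon$. Its iterates therefore converge in $C^0$, and by interpolation in $C^r$, to a fixed point $\sigma$. We set $\tilde f=f_\sigma$. Applying \eqref{eq:fibers} with $z'=\sigma(q(z))$, we get
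\begin{align}
\label{eq:attraction}
 \norm{P(z)-\sigma(q(P(z)))}\le C\varepsilon\norm{z-\sigma(q(z))}\,.
\end{align}
This is the exponential attraction.

For (ii), recall that hyperbolic attractors persist, up to conjugacy, under $C^1$-small perturbations \cite[Chapter 18]{KH}. In case (a) we apply (i) to a diffeomorphism $f$ with a hyperbolic strange attractor, for example a Smale-Williams solenoid or a transitive Anosov map. By \eqref{eq:fibers}, the directions transverse to $\sigma(\Sigma)$ are strongly contracted, so the attractor of $\tilde f$ gives a hyperbolic set of $P$. By \eqref{eq:attraction}, the sequence $q(P^k(z))$ is an orbit of $\tilde f$ up to exponentially decreasing errors. If $z$ is close to the attractor, this sequence stays in a trapping region and converges to the attractor. Hence the attractor attracts a neighborhood in $X$.

In case (b) we take for $G$ an orientation-preserving diffeomorphism of the plane with a Plykin attractor \cite{Plykin}. The constants are invariant under $P$, and $P$ is $C^1$-close to $G$ on a large disc of constants. The estimates \eqref{eq:fibers} and \eqref{eq:attraction} hold with $q=\pi$ and $\sigma=\iota$, and we conclude in the same way. For $\varphi=0$, the even function $e\cdot Ne$ is affine on $S^2$ only if $N=\frac13I$, and among ellipsoids this singles out the ball.
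\end{proof}

The period map depends continuously on $h\in C([0,T],\setR^3)$ in the norm of $C^r(\cB,X)$, because $F_g$ depends smoothly on $g$. The conclusions therefore hold for an open set of $T$-periodic fields, and in particular for some trigonometric polynomial $h$. In a soft ball the uniform magnetizations move by M\"obius transformations, so there is no chaos among them. Whether a soft ball has non-uniform strange attractors is a question that our argument leaves open.

\begin{thebibliography}{99}

\bibitem{AS}
A.~Agrachev and A.~Sarychev.
\newblock Navier-Stokes equations: controllability by means of low modes forcing.
\newblock {\em J. Math. Fluid Mech.}, 7:108--152, 2005.

\bibitem{AB}
F.~Alouges and K.~Beauchard.
\newblock Magnetization switching on small ferromagnetic ellipsoidal samples.
\newblock {\em ESAIM Control Optim. Calc. Var.}, 15:676--711, 2009.

\bibitem{BMS}
G.~Bertotti, I.~Mayergoyz, and C.~Serpico.
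\newblock {\em Nonlinear magnetization dynamics in nanosystems}.
\newblock Elsevier, 2009.

\bibitem{CLMMP}
A.~Capella, V.~Linse, C.~Melcher, L.~Morales, and R.~G. Plaza.
\newblock Time-periodic oscillating N\'eel walls in ferromagnetic thin films.
\newblock arXiv:2602.11420, 2026.

\bibitem{DP}
E.~N. Dancer and P.~Pol\'a\v{c}ik.
\newblock Realization of vector fields and dynamics of spatially homogeneous parabolic equations.
\newblock {\em Mem. Amer. Math. Soc.}, 140(668), 1999.

\bibitem{DF}
E.~DiBenedetto and A.~Friedman.
\newblock Bubble growth in porous media.
\newblock {\em Indiana Univ. Math. J.}, 35:573--606, 1986.

\bibitem{Dive}
P.~Dive.
\newblock Attraction des ellipso\"{\i}des homog\`enes et r\'eciproques d'un th\'eor\`eme de Newton.
\newblock {\em Bull. Soc. Math. France}, 59:128--140, 1931.

\bibitem{FS}
A.~Friedman and M.~Sakai.
\newblock A characterization of null quadrature domains in $\setR^N$.
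\newblock {\em Indiana Univ. Math. J.}, 35:607--610, 1986.

\bibitem{GJ}
G.~Gibson and C.~Jeffries.
\newblock Observation of period doubling and chaos in spin-wave instabilities in yttrium iron garnet.
\newblock {\em Phys. Rev. A}, 29:811--818, 1984.

\bibitem{HW}
U.~Haeberlen and J.~S. Waugh.
\newblock Coherent averaging effects in magnetic resonance.
\newblock {\em Phys. Rev.}, 175:453--467, 1968.

\bibitem{Henry}
D.~Henry.
\newblock {\em Geometric theory of semilinear parabolic equations}, volume 840 of {\em Lecture Notes in Mathematics}.
\newblock Springer-Verlag, 1981.

\bibitem{HPS}
M.~Hirsch, C.~Pugh, and M.~Shub.
\newblock {\em Invariant manifolds}, volume 583 of {\em Lecture Notes in Mathematics}.
\newblock Springer-Verlag, 1977.

\bibitem{Huber}
A.~Huber.
\newblock Periodic solutions for the Landau-Lifshitz-Gilbert equation.
\newblock arXiv, June 2010.

\bibitem{KH}
A.~Katok and B.~Hasselblatt.
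\newblock {\em Introduction to the modern theory of dynamical systems}.
\newblock Cambridge University Press, 1995.

\bibitem{LN}
M.~Lakshmanan and K.~Nakamura.
\newblock Landau-Lifshitz equation of ferromagnetism: exact treatment of the Gilbert damping.
\newblock {\em Phys. Rev. Lett.}, 53:2497--2499, 1984.

\bibitem{LanLi}
Y.~Lan and Y.~C. Li.
\newblock Chaotic spin dynamics of a long nanomagnet driven by a current.
\newblock {\em Nonlinearity}, 21:2801--2823, 2008.

\bibitem{NS}
\emph{The Navier-Stokes equations are chaotic}.
\newblock Preprint, arXiv:2612.09214, 2026.

\bibitem{Plykin}
R.~V. Plykin.
\newblock Sources and sinks of A-diffeomorphisms of surfaces.
\newblock {\em Math. USSR Sbornik}, 23:233--253, 1974.

\bibitem{PR}
M.~Prizzi and K.~Rybakowski.
\newblock Complicated dynamics of parabolic equations with simple gradient dependence.
\newblock {\em Trans. Amer. Math. Soc.}, 350:3119--3130, 1998.

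\bibitem{Simon}
B.~Simon.
\newblock A canonical decomposition for quadratic forms with applications to monotone convergence theorems.
\newblock {\em J. Funct. Anal.}, 28:377--385, 1978.

\bibitem{Suhl}
H.~Suhl.
\newblock The theory of ferromagnetic resonance at high signal powers.
\newblock {\em J. Phys. Chem. Solids}, 1:209--227, 1957.

\bibitem{TdL}
F.~Torres de Lizaur.
\newblock Chaos in the incompressible Euler equation on manifolds of high dimension.
\newblock arXiv:2104.00647, 2021.

\bibitem{Vakulenko}
S.~Vakulenko.
\newblock Strange attractors for Oberbeck-Boussinesq model.
\newblock arXiv:1901.01254, 2019.

\bibitem{Wigen}
P.~E. Wigen, editor.
\newblock {\em Nonlinear phenomena and chaos in magnetic materials}.
\newblock World Scientific, 1994.

\end{thebibliography}

\end{document}
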